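# A short proof of the Bohman–Frieze–Sudakov bounds on the game chromatic number of random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bohman, Frieze and Sudakov proved that, for $\varepsilon>0$ and $\alpha>2$, the game chromatic number of $G_{n,p}$ lies with high probability between $(1-\varepsilon)n/\log_b np$ and $\alpha n/\log_b np$, where $b=1/(1-p)$, provided $np$ exceeds a suitable power of $\log n$. We give a short, self-contained proof of both bounds, in wider ranges of $p$. The lower bound needs only that $np$ exceed a constant. The upper bound holds for every $\alpha>2$ once $np\ge(\log n)^2$.

## 1. Introduction

Maker and Breaker alternately colour uncoloured vertices of a graph $G$ with colours from $[k]=\{1,\dots,k\}$. Maker moves first. A colour is *available* at an uncoloured vertex if no neighbour has that colour, and only available colours may be played. Breaker wins as soon as some uncoloured vertex has no available colour. Maker wins if all vertices get coloured. The *game chromatic number* $\chi_g(G)$ is the least $k$ for which Maker has a winning strategy.

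Throughout, $\eta\in(0,1)$ is fixed, $p=p(n)\le1-\eta$, and
$$d=np,\qquad q=1-p,\qquad b=1/q,\qquad L=\log_b d .$$
Logarithms without a base are natural, and *whp* means with probability tending to 1 as $n\to\infty$.

### Previous results

**Theorem A** (Bohman, Frieze and Sudakov [2, Theorem 1.1]).

(a) *There is $K>0$ such that, for $\varepsilon>0$ and $d\ge(\log n)^{K\varepsilon^{-3}}$, whp $\chi_g(G_{n,p})\ge(1-\varepsilon)n/L$.*

(b) *If $\alpha>2$ is constant, $K=\max\{\frac{2\alpha}{\alpha-1},\frac{\alpha}{\alpha-2}\}$ and $d\ge(\log n)^K$, then whp $\chi_g(G_{n,p})\le\alpha n/L$.*

They conjectured that whp $\chi_g(G_{n,p})=(1+o(1))n/L$ whenever $d\to\infty$.

Frieze, Haber and Lavrov [4] treated $d$ between a large constant and $n^{1/4}$. They proved the lower bound $cn/L$ for every $c<4/7$, and an upper bound $O(n/L)$. Keusch and Steger [5] proved the conjectured upper bound for $p\ge n^{-o(1)}$, and quoted Theorem A(a) for the matching lower bound. I know of no proof of Theorem A other than the original one.

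### What is new

**Theorem 1.**

(a) *There is $K_0=K_0(\eta)$ such that, for $0<\varepsilon<1$ and $d\ge\exp(K_0\varepsilon^{-3})$, whp $\chi_g(G_{n,p})\ge(1-\varepsilon)n/L$.*

(b) *If $\alpha>2$ is constant and $d\ge(\log n)^2$, then whp $\chi_g(G_{n,p})\le\alpha n/L$.*

Part (a) implies Theorem A(a) with $K=1$, because $\log\log n\ge K_0$ for large $n$ and the case $\varepsilon\ge1$ is trivial. Part (b) implies Theorem A(b), because $2\alpha/(\alpha-1)>2$. Part (a) also raises the constant $4/7$ of [4] to $1$, and proves the lower-bound half of the conjecture in its whole range. To my knowledge, both extensions of the range are new. The upper-bound half of the conjecture is not addressed here.

The main contribution is the simpler proof. Three union bounds replace the six random-graph lemmas of [2], and both game arguments are shorter.

* **Lower bound.** In [2], Breaker runs a series of elimination rounds for each colour. In each round he finds a maximum independent set among the remaining candidates and destroys it by playing vertices with many neighbours in it. Both the number and the length of the rounds must be controlled. Here he just avoids one fixed small set for each colour.
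* **Upper bound.** We keep Maker's greedy strategy from [2]. One telescoping sum replaces the hierarchy of thresholds and stopping times used to analyse it.

Several ideas come from [2]: answering in Maker's colour, acting only when a class has nearly $L$ vertices, limiting the number of disjoint independent extensions of a class, and charging lost colours to edges. Our Lemma 2 does the work of Lemmas 2.4 and 3.1 of [2], and our Lemma 5 is a variant of Lemma 3.2 there. The averaging in Section 4 is modelled on the box game of Chvátal and Erdős [3], which Keusch and Steger [5] connected to this problem. The word "container" is borrowed from the method of [1, 6]. No result from any of these papers is used in the proofs.

## 2. One estimate for both bounds

In both parts we may assume that $n$ is large and $d\ge e^2$. We have $q^L=1/d$. Since $p\le\log b\le p/\eta$, and $(\log x)/x$ decreases for $x\ge e$,
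$$\eta\log d\le pL\le\log d,\qquad \frac nL=\frac d{pL},\qquad L\ge\eta\log n. \tag{1}$$

**Lemma 2.** *Whp the following holds for all $m\le d$ and all pairwise disjoint, possibly empty, vertex sets $U,C_1,\dots,C_m$. The number $Z$ of pairs $(v,i)\in U\times[m]$ such that $v$ has no neighbour in $C_i$ satisfies*
$$Z\ \ge\ \frac{|U|}2\sum_{i=1}^m q^{|C_i|}-2n\log d .$$

*Proof.* Fix the sets. Different pairs $(v,i)$ depend on disjoint sets of potential edges. So $Z$ is a sum of independent indicators, with mean $\mu=|U|\sum_i q^{|C_i|}$, and
$$\mathbb E\,e^{-Z}\le e^{-(1-1/e)\mu}\le e^{-\mu/2}.$$
By Markov's inequality, $\mathbb P(Z<\mu/2-2n\log d)\le d^{-2n}$. The case $m=0$ is trivial, and there are at most $d(d+2)^n$ other choices of $m$ and the sets. The total failure probability is therefore at most $n2^{-n}$. ∎

## 3. The lower bound

Put $\delta=\varepsilon/11$, $r=\lceil\delta^{-2}\rceil$ and $K_0=21\cdot11^3/\eta$. The hypothesis on $d$ says that $x=\delta\log d$ is at least $21\eta^{-1}\delta^{-2}$. Using (1) and $d^\delta=e^x\ge x^4/24$, we obtain
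$$\delta pL\ge5,\qquad d^\delta\ge2^{r+1},\qquad d^\delta\ge18\,\delta^{-2}(\log d)^2. \tag{2}$$
In particular, $\delta L\ge5$, $\ \delta n\ge\delta\log d\ge5$ and $en/L\le d$.

### Containers

A family of sets *covers* a pair of vertices if one of the sets contains both.

**Lemma 3.** *Whp every family of at most $r$ independent sets, with union $Y$, covers at most $(1+\delta)L|Y|$ pairs.*

*Proof.* A counterexample must have $y=|Y|>L$. There are at most $\binom ny2^{ry}$ choices for a family whose union has size $y$. If such a family covers more than $(1+\delta)Ly$ pairs, then the probability that all its sets are independent is at most $q^{(1+\delta)Ly}=d^{-(1+\delta)y}$. By (2), the failure probability is at most
$$\sum_{y>L}\Big(\frac{en}L\cdot2^r\cdot d^{-1-\delta}\Big)^y\le\sum_{y>L}2^{-y}=o(1).\qquad∎$$

For the rest of this section, fix a graph satisfying the conclusions of Lemmas 2 and 3. Applying Lemma 3 to a single set shows that every independent set has size at most $2(1+\delta)L+1\le3L$.

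Let $g=\lceil\delta L\rceil$ and $s=\lfloor L\rfloor-3g$. Since $\delta L\ge5$,
$$(1-4\delta)L+1\le s\le(1-3\delta)L,\qquad s+2g\le(1-\delta)L. \tag{3}$$
Call a set *large* if it has at least $(1+8\delta)L$ vertices.

**Lemma 4.** *Every set $S$ of $s$ vertices has a container $X\supseteq S$, of size at most $L/\delta$, such that $|J\setminus X|<g$ for every large independent set $J\supseteq S$.*

*Proof.* Start with $X=S$. While some large independent set $J\supseteq S$ has $|J\setminus X|\ge g$, replace $X$ by $X\cup J$.

Consider one step, and let $a=|J\cap X|\ge s$. The sets chosen earlier lie inside $X$. So by (3), the number of pairs covered by $J$ and by no earlier set is at least
$$\binom{|J|}2-\binom a2=|J\setminus X|\cdot\frac{|J|+a-1}2\ \ge\ (1+2\delta)L\,|J\setminus X| .$$
After $j$ steps, where $1\le j\le r$, the set $X$ is the union of the $j$ chosen sets. Lemma 3 gives
$$(1+2\delta)L\,(|X|-s)\le(1+\delta)L\,|X|,$$
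and hence $|X|\le(1+2\delta)s/\delta\le L/\delta$. This bound also holds at the start.

But $r$ steps would give $|X|\ge s+rg>L/\delta$. So the process stops after fewer than $r$ steps, and the final $X$ is as required. ∎

### Breaker's strategy

When colour $i$ is used for the $s$-th time, let $X_i$ be a container of its current class, and keep $X_i$ fixed from then on. Until then, let $X_i=\emptyset$. Breaker follows two rules.

1. He chooses the colour Maker has just used, if it is available somewhere. Otherwise he chooses any colour that is available somewhere.
2. Having chosen colour $i$, he plays it outside $X_i$ if he can, and at any legal vertex otherwise.

### Proof of Theorem 1(a)

Suppose that Maker beats this strategy with $k$ colours. Stop the game when the set $U$ of uncoloured vertices has size $\lceil\delta n\rceil$. Relabel the colours so that the large classes are those of colours $1,\dots,m$. Then $m\le n/L\le d$. For $i\le m$, let $C_i$ be the set of the first $s+2g$ vertices that received colour $i$.

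**Claim.** *For $i\le m$, every $v\in U$ with no neighbour in $C_i$ lies in $X_i$.*

Suppose instead that $v\notin X_i$. Until $C_i$ was complete, giving colour $i$ to $v$ was always a legal move outside $X_i$. Consider uses number $s+1,\dots,s+2g$ of colour $i$. By rule 1, no two consecutive ones were both Maker's, so Breaker made at least $g$ of them. By rule 2, he made them all outside $X_i$. Thus class $i$ is a large independent set with at least $g$ vertices outside the container of its first $s$ vertices. This contradicts Lemma 4 and proves the claim.

Apply Lemma 2 to $U,C_1,\dots,C_m$. The claim gives $Z\le mL/\delta\le n/\delta\le n\log d$, and (3) gives $q^{|C_i|}\ge d^{\delta-1}$. Hence
$$\tfrac12\,\delta n\cdot m\,d^{\delta-1}\le3n\log d .$$
By (1) and (2), it follows that
$$\frac{mL}n\le\frac{m\log d}d\le\frac{6(\log d)^2}{\delta\, d^{\delta}}\le\frac\delta3 .$$

So the large classes contain at most $3Lm\le\delta n$ vertices in total. Also $|U|\le2\delta n$, and every class that is not large has fewer than $(1+8\delta)L$ vertices. Therefore $n\le3\delta n+k(1+8\delta)L$, and
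$$k\ \ge\ \frac{1-3\delta}{1+8\delta}\cdot\frac nL\ \ge\ (1-11\delta)\frac nL=(1-\varepsilon)\frac nL .\qquad∎$$

## 4. The upper bound

We need a standard sparsity estimate.

**Lemma 5.** *Whp, for every $w\ge1$, every set of $w$ vertices spans at most $4w(pw+\log d)$ edges.*

*Proof.* Let $D=4(pw+\log d)$ and $\rho=epw/(2D)$. Then $\rho\le e/8<1/e$ and $\rho\le pw$. Since $D-2\ge2\log d+2$,
$$\rho^D\le(pw)^2e^{-(D-2)}\le\Big(\frac w{en}\Big)^2.$$
A given set of $w$ vertices spans at least $h=\lceil Dw\rceil$ edges with probability at most $(epw^2/(2h))^h\le\rho^{Dw}$. So the failure probability is at most
$$\sum_{w=1}^n\Big(\frac{en}w\Big)^w\Big(\frac w{en}\Big)^{2w}\le\sum_{w=1}^n\frac wn\,e^{-w}=O(1/n).\qquad∎$$

### Proof of Theorem 1(b)

Fix a graph satisfying the conclusions of Lemmas 2 and 5, and let $k=\lfloor\alpha n/L\rfloor$. Since $d\to\infty$, (1) gives $k\le d$, $\ k=d^{1-o(1)}$ and $n/k=(1/\alpha+o(1))L$. Thus
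$$kq^{n/k}=d^{1-1/\alpha+o(1)}. \tag{4}$$

Maker always picks an uncoloured vertex with the fewest available colours, and gives it any available colour. Suppose that Maker loses.

We read the game backwards. Let $v_0$ be an uncoloured vertex with no available colour at the end. Let $v_1,\dots,v_T$ be the vertices Maker coloured, from last to first. *Time $0$* is the end of the game, and for $j\ge1$, *time $j$* is the moment just before $v_j$ was coloured.

Let $a_j$ be the number of colours available at $v_j$ at time $j$, so that $a_0=0$. For $1\le j\le T$, the vertices $v_0,\dots,v_{j-1}$ are all uncoloured at time $j$. Let $z_j$ be their average number of available colours at that time, and let
$$A_j=\frac{a_0+\dots+a_{j-1}}j .$$
We claim that
$$a_j\ \le\ z_j\ \le\ A_j+36(pj+\log d). \tag{5}$$

The first inequality is Maker's rule. For the second, note that $j(z_j-A_j)$ is the sum, over $0\le i<j$, of the number of colours that $v_i$ loses between time $j$ and time $i$. Each loss occurs when a neighbour of the still uncoloured $v_i$ is coloured. Charge the loss to the edge joining them. An edge can be charged only when the first of its ends is coloured, so it is charged at most once.

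All charged edges lie in the set consisting of $v_0$ and the vertices coloured from time $j$ to the end of the game. This set has at most $2j+1\le3j$ vertices. By Lemma 5 it spans at most $36j(pj+\log d)$ edges, which proves (5).

Now $A_1=0$, and for $1\le j<T$, (5) gives
$$A_{j+1}-A_j=\frac{a_j-A_j}{j+1}\le36\Big(p+\frac{\log d}{j+1}\Big).$$
Let $t=\min\{T,\lceil n/\sqrt d\,\rceil\}$. Summing over $j<t$ and using (5) once more, we get
$$z_t\le72\,(pt+\log d\,\log n)=O(\sqrt d\,\log d), \tag{6}$$
because $pt\le\sqrt d+1$ and $\log n\le\sqrt d$.

On the other hand,
$$z_t\ge\tfrac12kq^{n/k}-2\sqrt d\,\log d. \tag{7}$$
Indeed, if $t=T$, then nothing is coloured at time $t$, so $z_t=k$. Otherwise $t\ge n/\sqrt d$, and we apply Lemma 2 to $U=\{v_0,\dots,v_{t-1}\}$ and the colour classes $C_1,\dots,C_k$ at time $t$. Here $Z=tz_t$, and $\sum_iq^{|C_i|}\ge kq^{n/k}$ by convexity. This gives (7).

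Together, (4), (6) and (7) give $d^{1-1/\alpha+o(1)}=O(\sqrt d\,\log d)$. This is false for large $n$, since $1-1/\alpha>1/2$. So Maker wins with $k$ colours, and $\chi_g(G_{n,p})\le\alpha n/L$. ∎
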